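\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\sO}{\mathcal O}
\newcommand{\sU}{\mathcal U}
\newcommand{\sE}{\mathcal E}
\newcommand{\sR}{\mathcal R}
\newcommand{\sF}{\mathcal F}
\newcommand{\sP}{\mathcal P}
\newcommand{\bH}{\mathbb H}
\newcommand{\bV}{\mathbb V}
\newcommand{\bX}{\mathbb X}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[A direct Galerkin proof for 3D FSI with vector displacements]
{A Direct Galerkin Proof of Existence and Regularity for a Fluid-Structure Interaction Problem with Three-Dimensional Structural Displacement}
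\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the three-dimensional Navier--Stokes equations coupled, across a moving interface, to a fractionally damped plate that can deform in every direction. \v{C}ani\'c, Muha and Tawri proved that this system has a local-in-time weak solution, by way of two hidden regularity estimates. We give a short, self-contained proof of all three results.

An explicit linear change of unknowns maps the velocities that satisfy the incompressibility and no-slip conditions onto a fixed space. In the new unknowns, the Galerkin approximation of the fully coupled problem is an ordinary differential equation, and both regularity estimates follow from one inequality. No splitting, regularization or fixed point argument is needed. The spatial estimate now includes its endpoint, and the temporal exponent improves from $1/8$ to $3/8$.
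\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a fluid-structure interaction (FSI) problem for a viscous incompressible fluid in a three-dimensional periodic channel. The upper wall is a thin plate with fractional damping. It may move in all three directions, and the fluid adheres to it, so the region filled by the fluid is itself unknown.

When the wall moves in one prescribed direction, weak solutions have been obtained by Galerkin approximation on a decoupled geometry followed by a fixed point argument \cite{CDEG,G08,LR14}, and by operator splitting \cite{MC13}. Nonlinear shells are treated in \cite{MS22}, and the recent time-periodic construction in \cite{M26} uses a single fixed point at the Galerkin level. For vector displacements, \cite{MCG20} proves existence under an assumed Lipschitz bound on the displacement, and \cite{KSS23} treats a nonlinear beam in two dimensions. The problem considered here was solved by \v{C}ani\'c, Muha and Tawri \cite{CMT}. We know of no other proof of their theorem.

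There are two difficulties. The energy bounds the displacement $\eta$ only in $H^2$, which does not control its Lipschitz norm and so does not keep the plate from folding. In addition, the space of admissible velocities moves with the solution, which obstructs compactness and the choice of test functions. The proof in \cite{CMT} uses a Lie splitting scheme with a sixth-order regularization, together with three constructions of test functions. A time-dependent Stokes problem with rough boundary data gives spatial regularity. Time averages, a spectral truncation and a Bogovskii operator give temporal regularity. A further Bogovskii correction is used in the passage to the limit.

We replace these constructions by one explicit isomorphism $\sE_\eta$ from a fixed space $\bX$ onto the space of admissible fluid and plate velocities. Writing the velocity as $\sE_\eta\Xi$, we make three choices of test function in $\bX$:
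\begin{enumerate}
\item $\Xi$ gives the energy identity;
\item $(0,-\Delta\eta)$ gives $\eta\in L^\infty_tH^{2+s}_x\cap L^2_tH^3_x$, and hence a positive life span;
\item $\Xi(t)-\Xi(t-h)$ gives temporal regularity of order $3/8$, and hence compactness.
\end{enumerate}
All three choices stay inside the usual Galerkin spaces of Stokes eigenfunctions and Fourier modes. The estimates therefore hold for the Galerkin solutions with no change in the proof. What makes the second choice work is that the volume constraint can be restored by adding a constant vector to the plate velocity, and the elastic and damping terms do not see constants.

Several ingredients come from earlier work. Moving bases made of Piola transforms and solenoidal extensions appear in \cite{CDEG,LR14}. Testing with second derivatives, or second differences, of the displacement is used in \cite{GH16,MS22}, and time translates are estimated in \cite{CDEG,G08}. From \cite{CMT} we take the general plan, the use of the Piola transform with a rank-one flux correction for vector displacements, and the interpolation argument for the life span. Our contribution is the isomorphism with its estimates (Lemma~\ref{lem:E}), and the resulting reduction to one ordinary differential equation and one inequality (Lemma~\ref{lem:key}). No result of \cite{CMT} is used.

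Section~\ref{sec:setup} states the problem and the results. Section~\ref{sec:reg} proves the regularity estimates, and Section~\ref{sec:exist} proves existence.

\section{Problem setup}\label{sec:setup}

Let $\T^2=\R^2/2\pi\mathbb Z^2$ (the period plays no role), and put
\[
\sO=\T^2\times(0,1),\qquad \Gamma=\T^2\times\{1\},\qquad \Gamma_r=\T^2\times\{0\}.
\]
Fix $\nu,\gamma>0$ and $0<s\le1$. On $\Gamma$ we write $\Lambda=(-\Delta)^{1/2}$ and $\|f\|_a=\|(1-\Delta)^{a/2}f\|_{L^2(\Gamma)}$. The notation for function spaces does not distinguish scalars from vectors.

A \emph{configuration map} for a displacement $\eta:\Gamma\to\R^3$ is an injective map $A=\id+a:\overline\sO\to\T^2\times\R$ such that
\[
a\in C^1(\overline\sO;\R^3),\qquad a=\eta\text{ on }\Gamma,\qquad a=0\text{ on }\Gamma_r,\qquad \det\nabla A>0\text{ on }\overline\sO.
\]
If one exists, we call $\eta$ \emph{nondegenerate} and define the fluid domain by $\sO_\eta=A(\sO)$. This is the set where the Brouwer degree of $A$ equals one, so it depends only on $\eta$.

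\smallskip\noindent\textbf{The fluid subproblem.} With $D\tilde u=\frac12(\nabla\tilde u+\nabla\tilde u^T)$ and $\sigma=2\nu D\tilde u-pI$,
\begin{equation}\label{fluid}
\partial_t\tilde u+(\tilde u\cdot\nabla)\tilde u=\dv\sigma,\quad \dv\tilde u=0\quad\text{in }\sO_{\eta(t)},\qquad \tilde u=0\quad\text{on }\Gamma_r.
\end{equation}

\noindent\textbf{The structure subproblem and the coupling.} With $X=\id+\eta$ on $\Gamma$,
\begin{equation}\label{plate}
\partial_t^2\eta+\Delta^2\eta+\gamma\Lambda^{2+2s}\partial_t\eta=-(\sigma\circ X)(\partial_1X\times\partial_2X),\qquad \tilde u\circ X=\partial_t\eta .
\end{equation}

\noindent\textbf{The initial data} for $\eta$, $\partial_t\eta$ and $\tilde u$ are
\begin{equation}\label{data}
\eta_0\in H^{2+s}(\Gamma)\text{ nondegenerate},\qquad v_0\in L^2(\Gamma),\qquad u_0\in L^2(\sO_{\eta_0}).
\end{equation}
Nondegeneracy is what gives $\sO_{\eta_0}$ a meaning, here as in \cite{CMT}. No smallness is assumed.

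\subsection{Weak formulation on moving domains}

A pair $(\tilde q,\psi)$ with $\tilde q\in H^1(\sO_\eta)$ is \emph{admissible} if $\dv\tilde q=0$, $\tilde q=0$ on $\Gamma_r$, and $\tilde q\circ X=\psi$. A \emph{test pair} on $[0,T]$ is admissible for almost every $t$, vanishes at $t=T$, and satisfies
\[
\tilde q\in L^\infty(0,T;H^1(\sO_{\eta(\cdot)})),\quad \partial_t\tilde q\in L^2(0,T;L^2(\sO_{\eta(\cdot)})),\quad \psi\in L^\infty(0,T;H^2)\cap H^1(0,T;L^2).
\]

\begin{defn}\label{def:weak}
A \emph{weak solution} on $[0,T]$ is a pair
\begin{gather*}
\tilde u\in L^\infty(0,T;L^2(\sO_{\eta(\cdot)}))\cap L^2(0,T;H^1(\sO_{\eta(\cdot)})),\\
\eta\in W^{1,\infty}(0,T;L^2(\Gamma))\cap L^\infty(0,T;H^2(\Gamma))\cap H^1(0,T;H^{1+s}(\Gamma)),
\end{gather*}
such that $\eta(0)=\eta_0$, every $\eta(t)$ is nondegenerate, $(\tilde u,\partial_t\eta)$ is admissible for almost every $t$, and every test pair satisfies
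\begin{multline}\label{weak}
\int_0^T\!\!\int_{\sO_{\eta(t)}}\Big(2\nu D\tilde u:D\tilde q-\tilde u\cdot\big(\partial_t\tilde q+(\tilde u\cdot\nabla)\tilde q\big)\Big)\\
+\int_0^T\!\!\int_\Gamma\Big(\Delta\eta\cdot\Delta\psi+\gamma\Lambda^{1+s}\partial_t\eta\cdot\Lambda^{1+s}\psi-\partial_t\eta\cdot\partial_t\psi\Big)
=\int_{\sO_{\eta_0}}u_0\cdot\tilde q(0)+\int_\Gamma v_0\cdot\psi(0).
\end{multline}
\end{defn}

By the divergence theorem, the convective term in \eqref{weak} equals
\[
\int_{\sO_\eta}(\tilde u\cdot\nabla)\tilde u\cdot\tilde q-\int_{X(\Gamma)}(\tilde u\cdot\tilde q)(\tilde u\cdot n).
\]
So \eqref{weak} is the identity in \cite[Definition~1]{CMT}. Our test pairs include the continuously differentiable ones used there.

\subsection{Arbitrary Lagrangian-Eulerian (ALE) formulation on the fixed domain}

Let $Lf$ be the harmonic function in $\sO$ that equals $f$ on $\Gamma$ and $0$ on $\Gamma_r$. It satisfies $\|Lf\|_{H^{a+1/2}(\sO)}\le C\|f\|_a$ for $a\ge\frac12$; see \cite{LM}. The Sobolev and trace theorems then give $\|Lf\|_{C^1(\overline\sO)}\le C\|f\|_{2+s/2}$ and
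\begin{equation}\label{L}
\|Lf\|_{L^\infty(\sO)}+\|\nabla Lf\|_{L^3(\sO)}+\|\nabla Lf\|_{L^2(\Gamma)}\le C\|f\|_{1+s}.
\end{equation}

A configuration map is bi-Lipschitz, so injectivity and positivity of the Jacobian persist under $C^1$-small perturbations. Let $\id+a_0$ be a configuration map for $\eta_0$. The $C^1$ function $a_0-L\eta_0$ vanishes on $\partial\sO$. It can be approximated in $C^1$ by a function $b\in C^\infty(\overline\sO)$ that also vanishes on $\partial\sO$: take any smooth approximation and subtract the linear interpolant in $z$ of its boundary values. Hence we can fix $b$ and $r\in(0,1]$ so that
\[
A_\eta=\id+b+L\eta
\]
is a configuration map for every $\eta$ in the ball
\[
\sU=\{\eta\in H^{2+s/2}(\Gamma):\|\eta-\eta_0\|_{2+s/2}<r\}.
\]
If $\id+L\eta_0$ is already a configuration map, as in \cite{CMT}, we take $b=0$. Then $A_\eta$ is the ALE map of that paper. Put
\[
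F=\nabla A_\eta,\qquad J=\det F,\qquad G=JF^{-1},\qquad D^\eta q=\tfrac12\big(\nabla qF^{-1}+(\nabla qF^{-1})^T\big).
\]
After decreasing $r$, we have uniformly on $\sU$
\begin{equation}\label{korn}
C^{-1}\le J\le C,\qquad \|q\|_{H^1(\sO)}\le C\|D^\eta q\|_{L^2(\sO)}\quad\text{if }q=0\text{ on }\Gamma_r.
\end{equation}
Indeed, for $\eta=\eta_0$ the second bound is Korn's inequality in the $C^1$ domain $\sO_{\eta_0}$ \cite[Section~6.3]{C88}. It persists when $F^{-1}$ changes by a small amount in $L^\infty$.

The entries of $G$ are the cofactors of $F$, so $G$ is a quadratic polynomial in $\eta$. The Piola identity \cite[Theorem~1.7-1]{C88} gives, for $q=\tilde q\circ A_\eta$,
\[
\dv(Gq)=\tr(G\nabla q)=J\,(\dv\tilde q)\circ A_\eta .
\]
Thus $(\tilde q,\psi)$ is admissible exactly when $Q=(q,\psi)$ satisfies
\begin{equation}\label{adm}
\dv(Gq)=0,\qquad q=0\text{ on }\Gamma_r,\qquad q=\psi\text{ on }\Gamma.
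\end{equation}
We then call $Q$ admissible for $\eta$. We use the spaces
\[
\bH=L^2(\sO)\times L^2(\Gamma),\qquad \bV^a=H^1(\sO)\times H^a(\Gamma),\qquad \bV=\bV^{1+s}.
\]
For $U=(u,v)$ and $Q=(q,\psi)$ let
\[
\langle U,Q\rangle_\eta=\int_\sO Ju\cdot q+\int_\Gamma v\cdot\psi .
\]
The associated norm $|\cdot|_\eta$ is equivalent to that of $\bH$, uniformly on $\sU$.

Now let $\eta\in C([0,T];\sU)\cap H^1(0,T;H^{1+s})$, and set
\[
u=\tilde u\circ A_\eta,\qquad v=\partial_t\eta,\qquad w=\partial_tA_\eta=Lv,\qquad U_0=(u_0\circ A_{\eta_0},v_0).
\]
By \eqref{L}, $w\in L^2(0,T;L^\infty(\sO))$. The chain rule
\[
\partial_tq=(\partial_t\tilde q)\circ A_\eta+\nabla qF^{-1}w
\]
therefore holds for test pairs, as one sees by mollifying $\tilde q$ locally in space and time. Consequently, test pairs correspond to the admissible $Q\in L^\infty(0,T;\bV^2)\cap H^1(0,T;\bH)$ with $Q(T)=0$, and \eqref{weak} becomes
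\begin{equation}\label{weakfixed}
-\int_0^T\langle U,\partial_tQ\rangle_\eta=\langle U_0,Q(0)\rangle_{\eta_0}+\int_0^T\big(\sF(q)-\sP(\psi)\big).
\end{equation}
Here the fluid and plate terms, which depend on $(\eta,U)$, are
\begin{align*}
\sF(q)&=\int_\sO u\cdot\big(\nabla q\,G(u-w)\big)-2\nu\int_\sO J\,D^\eta u:D^\eta q,\\
\sP(\psi)&=\int_\Gamma\Delta\eta\cdot\Delta\psi+\gamma\int_\Gamma\Lambda^{1+s}v\cdot\Lambda^{1+s}\psi .
\end{align*}

\subsection{Main results}

Assume \eqref{data}. Below, $T_0\in(0,1]$ and all constants $C$ depend only on $s,\nu,\gamma$, on the $L^2$ norms of $u_0$ and $v_0$, and on the initial configuration. The latter enters through $\|\eta_0\|_{2+s}$, $\|b\|_{H^3}$, the Lipschitz constant of $A_{\eta_0}^{-1}$ and the Korn constant of $\sO_{\eta_0}$.

\begin{thm}\label{thm:space}
There is $T_0>0$ such that every smooth solution of \eqref{fluid}--\eqref{data} on $[0,T]$, with $T\le T_0$, has $\eta(t)\in\sU$ for all $t$ and satisfies
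\begin{equation}\label{space}
\|\eta\|_{L^\infty(0,T;H^{2+s}(\Gamma))}+\|\eta\|_{L^2(0,T;H^3(\Gamma))}\le C.
\end{equation}
In particular, $A_\eta$ is bounded in $L^\infty(0,T;C^{1,\delta}(\overline\sO))$ for every $0<\delta<s$.
\end{thm}

\begin{thm}\label{thm:time}
For the same solutions, $U=(\tilde u\circ A_\eta,\partial_t\eta)$ satisfies
\begin{equation}\label{time}
\|U-U(\cdot-h)\|_{L^2(h,T;\bH)}\le Ch^{3/8},\qquad 0<h<T.
\end{equation}
Thus $U$ is bounded in the Nikolski space $N^{3/8,2}(0,T;\bH)$.
\end{thm}

\begin{thm}\label{thm:exist}
For all data \eqref{data}, the system \eqref{fluid}--\eqref{plate} has a weak solution on $[0,T_0]$ in the sense of Definition~\ref{def:weak}. This solution satisfies \eqref{space} and \eqref{time} with $T=T_0$.
\end{thm}

\begin{remark}
These statements contain Theorems~1--3 of \cite{CMT}. There the spatial bound is in $L^\infty_tH^{2+\delta}_x\cap L^2_tH^{3-s+\delta}_x$ for $\delta<s$, and the temporal exponent is $1/8$.
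\end{remark}

\section{Regularity results}\label{sec:reg}

\subsection{A fixed space of velocities}

We begin with a solenoidal lifting in the flat channel.

\begin{lemma}\label{lem:S}
There is a linear operator $S$, from vector fields on $\Gamma$ to solenoidal fields in $\sO$ that vanish near $\Gamma_r$, such that
\begin{equation}\label{S}
\|Sg\|_{L^2(\sO)}\le C\|g\|_{-1/2},\quad \|Sg\|_{H^1(\sO)}\le C\|g\|_{1/2},\quad
\Big|\int_\sO f\cdot Sg\Big|\le C\|f\|_{H^1(\sO)}\|g\|_{-1}.
\end{equation}
If $g\in H^{1/2}(\Gamma)$ and $\int_\Gamma g_3=0$, then $Sg=g$ on $\Gamma$.
\end{lemma}

\begin{proof}
Let $g_k=(g_k',g_{k,3})\in\mathbb C^2\times\mathbb C$ be the Fourier coefficients of $g$, and put $\lambda_k=(1+|k|^2)^{1/2}$. Fix a smooth $\chi$ that equals $1$ near $0$ and vanishes on $[\frac12,\infty)$. Define
\[
a_k(z)=\chi\big(\lambda_k(1-z)\big)\Big((z-1)g_k'+\frac{ik}{|k|^2}g_{k,3}\Big),\qquad
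S_k=(\partial_za_k,\,-ik\cdot a_k),
\]
omitting the term with $g_{k,3}$ when $k=0$, and set $Sg=\sum_kS_k(z)e^{ik\cdot x}$.

Each summand is solenoidal and vanishes for $z\le\frac12$. Also $S_k(1)=g_k$ for $k\neq0$, and $S_0(1)=(g_0',0)$. The function $a_k$ is supported where $1-z\le\lambda_k^{-1}$, and $|\partial_z^ja_k|\le C\lambda_k^{j-1}|g_k|$ for $j\le2$. Hence
\[
\|S_k\|_{L^2(0,1)}\le C\lambda_k^{-1/2}|g_k|,\qquad \|\partial_zS_k\|_{L^2(0,1)}\le C\lambda_k^{1/2}|g_k|.
\]
Parseval's identity gives the first two bounds in \eqref{S}. The third follows from the Cauchy--Schwarz inequality, since $\sum_k\lambda_k^2\|f_k\|^2_{L^2(0,1)}\le C\|f\|^2_{H^1(\sO)}$.
\end{proof}

For $\eta\in\sU$ define
\[
\ell_\eta(\psi)=\fint_\Gamma(G\psi-\psi)_3 .
\]
On $\Gamma$ we have $G_{33}=(1+\partial_1\eta_1)(1+\partial_2\eta_2)-\partial_2\eta_1\,\partial_1\eta_2$. By periodicity this has mean one, so $\ell_\eta(e_3)=0$. It follows that the linear maps
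\begin{equation}\label{RE}
\begin{aligned}
\sR_\eta(q,\psi)&=\big(Gq-S(G\psi),\ \psi+\ell_\eta(\psi)e_3\big),\\
\sE_\eta(\varphi,\zeta)&=\big(G^{-1}(\varphi+S(G\psi)),\ \psi\big),\qquad\text{where }\psi=\zeta-\ell_\eta(\zeta)e_3,
\end{aligned}
\end{equation}
are inverse to each other. The fixed space is the following closed subspace of $\bV^2$:
\[
\bX=\Big\{(\varphi,\zeta)\in H^1_0(\sO)\times H^2(\Gamma):\ \dv\varphi=0,\ \int_\Gamma\zeta_3=0\Big\}.
\]

\begin{lemma}\label{lem:E}
The following hold uniformly for $\eta,\bar\eta\in\sU$.
\begin{enumerate}
\item[(a)] $\sR_\eta$ and $\sE_\eta$ are bounded on $\bH$ and on $\bV^a$ for $\frac12\le a\le2$. They depend smoothly on $\eta$ in the corresponding operator norms.
\item[(b)] $\sE_\eta\bX$ is the set of pairs in $\bV^2$ that are admissible for $\eta$.
\item[(c)] $\|(\sR_\eta-\sR_{\bar\eta})\Theta\|_\bH+\|(\sE_\eta-\sE_{\bar\eta})\Theta\|_\bH\le C\|\eta-\bar\eta\|_{1+s}\|\Theta\|_{\bV^{1/2}}$.
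\item[(d)] $|\langle U,\sE_\eta(0,\zeta)\rangle_\eta|\le C\|U\|_{\bV^1}\|\zeta\|_{-1}$ for $U\in\bV^1$ and $\zeta\in L^2(\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrices $F$ and $G$ are bounded in the Banach algebra $H^{(3+s)/2}(\sO)$. This algebra embeds in $C(\overline\sO)\cap W^{1,3}(\sO)$, and its traces lie in $H^{1+s/2}(\Gamma)\subset W^{1,p}(\Gamma)$ for some $p>2$. By the product rule and Sobolev's inequality, its elements are bounded multipliers on $L^2$ and on $H^1$, both of $\sO$ and of $\Gamma$. By interpolation and duality they are multipliers on $H^a(\Gamma)$ for $|a|\le1$. The matrix $G^{-1}=F/J$ is bounded in $L^\infty\cap W^{1,3}(\sO)$, so it is a multiplier on $L^2(\sO)$ and $H^1(\sO)$.

(a) Boundedness follows from these facts and \eqref{S}. The map $\eta\mapsto\sR_\eta$ is a continuous quadratic polynomial, and inversion of operators is smooth.

(b) Let $(\varphi,\zeta)=\sR_\eta(q,\psi)$, and note that $\int_\Gamma\zeta_3=\int_\Gamma(G\psi)_3$. If \eqref{adm} holds, this integral vanishes by the divergence theorem. Then $S(G\psi)=G\psi$ on $\Gamma$, so $\varphi$ is solenoidal with zero trace. Conversely, if $(\varphi,\zeta)\in\bX$, then again $S(G\psi)=G\psi$ on $\Gamma$, and $Gq=\varphi+S(G\psi)$ gives \eqref{adm}.

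(c) Let $M=G_\eta-G_{\bar\eta}$. Since $G$ and $J$ are polynomials in the bounded matrix $F$, \eqref{L} gives
\begin{equation}\label{GJ}
\|M\|_{L^3(\sO)}+\|M\|_{L^2(\Gamma)}+\|J_\eta-J_{\bar\eta}\|_{L^3(\sO)}\le C\|\eta-\bar\eta\|_{1+s}.
\end{equation}
We have $(\sR_\eta-\sR_{\bar\eta})(q,\psi)=\big(Mq-S(M\psi),\ e_3\fint_\Gamma(M\psi)_3\big)$. The embedding $H^{1/2}(\Gamma)\subset L^4(\Gamma)$ and its dual give
\[
\|M\psi\|_{-1/2}\le C\|M\psi\|_{L^{4/3}(\Gamma)}\le C\|M\|_{L^2(\Gamma)}\|\psi\|_{1/2}.
\]
Together with $\|Mq\|_{L^2(\sO)}\le\|M\|_{L^3(\sO)}\|q\|_{L^6(\sO)}$ and \eqref{S}, this proves the bound for $\sR$. The bound for $\sE$ follows from (a) and the identity $\sE_\eta-\sE_{\bar\eta}=\sE_\eta(\sR_{\bar\eta}-\sR_\eta)\sE_{\bar\eta}$.

(d) Let $\psi=\zeta-\ell_\eta(\zeta)e_3$. Since $JG^{-1}=F$,
\[
\langle U,\sE_\eta(0,\zeta)\rangle_\eta=\int_\sO F^Tu\cdot S(G\psi)+\int_\Gamma v\cdot\psi .
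\]
The multiplier bounds give $\|F^Tu\|_{H^1}\le C\|u\|_{H^1}$ and $\|G\psi\|_{-1}+\|\psi\|_{-1}\le C\|\zeta\|_{-1}$. Now use the last bound in \eqref{S}.
\end{proof}

\subsection{The energy and the basic inequality}

The next definition lets us treat smooth solutions and Galerkin solutions together.

\begin{defn}\label{def:Y}
Let $Y$ be a closed subspace of $\bX$, and let $T\le1$. A \emph{$Y$-solution} on $[0,T]$ consists of $\eta\in C^1([0,T];H^4(\Gamma))$ with values in $\sU$, and $U=(u,v)=\sE_\eta\Xi$ with $v=\partial_t\eta$, such that:
\begin{enumerate}
\item[(i)] $\Xi$ and $(0,\Delta\eta)$ belong to $C^1([0,T];Y)$;
\item[(ii)] for every $\Theta\in H^1(0,T;Y)$, the pair $Q=(q,\psi)=\sE_\eta\Theta$ satisfies
\begin{equation}\label{eq}
\frac d{dt}\langle U,Q\rangle_\eta=\langle U,\partial_tQ\rangle_\eta+\sF(q)-\sP(\psi);
\end{equation}
\item[(iii)] $\|\eta(0)\|_{2+s}\le\|\eta_0\|_{2+s}$, \ $\|\eta(0)-\eta_0\|_{2+s/2}\le r/3$, \ and \ $|U(0)|_{\eta(0)}\le|U_0|_{\eta(0)}$.
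\end{enumerate}
\end{defn}

A smooth solution of \eqref{fluid}--\eqref{data} is an $\bX$-solution for as long as $\eta(t)\in\sU$. Indeed, (i) follows from Lemma~\ref{lem:E}(a),(b). Equation \eqref{eq} is the differential form of \eqref{weakfixed}, obtained by multiplying the equations by the admissible pair $Q$ and integrating in space.

In the rest of this section $(\eta,U)$ is a $Y$-solution, and the constants are independent of $Y$ and $T$. Put
\[
\mu(t)=1+\|U(t)\|_\bV .
\]

\begin{lemma}\label{lem:key}
We have
\begin{equation}\label{energy}
\sup_{[0,T]}\big(\|U\|_\bH+\|\eta\|_2\big)+\int_0^T\mu^2\le C.
\end{equation}
Moreover, every $\Theta=(\varphi,\zeta)\in C^1([0,T];Y)$ satisfies
\begin{equation}\label{key}
\Big|\frac d{dt}\langle U,\sE_\eta\Theta\rangle_\eta-\langle U,\sE_\eta\partial_t\Theta\rangle_\eta+\sP(\zeta)\Big|\le C\mu^{3/2}\|\Theta\|_{\bV^{1/2}}.
\end{equation}
\end{lemma}

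\begin{proof}
The pair $U$ is admissible, so $u=w$ on $\partial\sO$ and $\dv(Gu)=0$. Also $\dv(Gw)=\tr(G\,\partial_tF)=\partial_tJ$. Therefore
\[
\int_\sO u\cdot\big(\nabla u\,G(u-w)\big)=-\frac12\int_\sO|u|^2\dv\big(G(u-w)\big)=\frac12\int_\sO|u|^2\,\partial_tJ .
\]
Adding $\langle U,\partial_tU\rangle_\eta$ to this gives $\frac12\frac d{dt}|U|_\eta^2$. So \eqref{eq} with $\Theta=\Xi$ is the energy identity
\[
\frac12\frac d{dt}\big(|U|_\eta^2+\|\Delta\eta\|_0^2\big)+2\nu\int_\sO J|D^\eta u|^2+\gamma\|\Lambda^{1+s}v\|_0^2=0 .
\]
With \eqref{korn}, (iii) and the boundedness of $\sU$, this proves \eqref{energy}.

Now let $(q,\psi)=\sE_\eta\Theta$. By \eqref{RE}, $\psi-\zeta$ is constant in space, so $\sP(\psi)=\sP(\zeta)$. By \eqref{eq}, the left side of \eqref{key} therefore equals $|\langle U,(\partial_t\sE_\eta)\Theta\rangle_\eta+\sF(q)|$. Lemma~\ref{lem:E}(c) gives
\[
\|(\partial_t\sE_\eta)\Theta\|_\bH\le C\|v\|_{1+s}\|\Theta\|_{\bV^{1/2}}\le C\mu\|\Theta\|_{\bV^{1/2}}.
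\]
By interpolation and \eqref{energy}, $\|u\|_{L^3}\le C\mu^{1/2}$. By \eqref{L}, $\|u-w\|_{L^6}\le C\mu$. Hence
\[
|\sF(q)|\le C\big(\|u\|_{L^3}\|u-w\|_{L^6}+\|u\|_{H^1}\big)\|q\|_{H^1}\le C\mu^{3/2}\|\Theta\|_{\bV^{1/2}}.
\]
Since $U$ is bounded in $\bH$ and $\mu\ge1$, \eqref{key} follows.
\end{proof}

\subsection{The structure regularity result}\label{sec:space}

Take $\Theta=(0,-\Delta\eta)$ in \eqref{key}. The plate term is
\[
\sP(-\Delta\eta)=\|\Lambda^3\eta\|_0^2+\frac\gamma2\frac d{dt}\|\Lambda^{2+s}\eta\|_0^2 .
\]
Lemma~\ref{lem:E}(d) gives $|\langle U,\sE_\eta\partial_t\Theta\rangle_\eta|\le C\mu\|\Delta v\|_{-1}\le C\mu^2$. By interpolation and \eqref{energy}, $\|\Theta\|_{\bV^{1/2}}\le C\|\Lambda^3\eta\|_0^{1/2}$. Young's inequality with exponents $4/3$ and $4$ now yields
\begin{align*}
\frac d{dt}\Big(\frac\gamma2\|\Lambda^{2+s}\eta\|_0^2+\langle U,\sE_\eta\Theta\rangle_\eta\Big)+\|\Lambda^3\eta\|_0^2
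&\le C\mu^2+C\mu^{3/2}\|\Lambda^3\eta\|_0^{1/2}\\
&\le C\mu^2+\frac12\|\Lambda^3\eta\|_0^2 .
\end{align*}
Moreover $|\langle U,\sE_\eta\Theta\rangle_\eta|\le C\|U\|_\bH\|\Delta\eta\|_0\le C$ at every time. Integrating, and using \eqref{energy} and (iii), we obtain \eqref{space} for every $Y$-solution.

We also have $\|\eta(t)-\eta(t')\|_0\le C|t-t'|$ by \eqref{energy}. Interpolation with \eqref{space} gives
\begin{equation}\label{holder}
\|\eta(t)-\eta(t')\|_{2+s/2}\le C_1|t-t'|^\theta,\qquad \theta=\frac s{4+2s}.
\end{equation}
Fix $T_0\in(0,1]$ with $C_1T_0^\theta\le r/3$. Then every $Y$-solution on $[0,T]$ with $T\le T_0$ satisfies
\begin{equation}\label{trap}
\sup_{[0,T]}\|\eta-\eta_0\|_{2+s/2}\le 2r/3 .
\end{equation}
By continuity, a smooth solution cannot leave $\sU$ on $[0,T_0]$. The bound on $A_\eta$ follows from \eqref{space} and the embedding $H^{5/2+s}(\sO)\subset C^{1,\delta}(\overline\sO)$. This proves Theorem~\ref{thm:space}.\qed

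\subsection{The temporal regularity result}\label{sec:time}

Fix $0<h<t\le T$, and let the subscript $-$ denote values at time $t-h$. Put
\[
g=\mu^{3/2}+\|\eta\|_3,\qquad I(t)=\int_{t-h}^tg,\qquad K(t)=\big(\mu(t)+\mu(t-h)\big)I(t).
\]
By \eqref{energy} and \eqref{space}, $g$ is bounded in $L^{4/3}(0,T)$. We also have
\[
\|\eta-\eta_-\|_{1+s}\le I,\qquad |\sP(\zeta)|\le Cg\|\zeta\|_{1+s}.
\]
Apply \eqref{key} to the \emph{constant} function $\Theta=\Xi(t)-\Xi(t-h)\in Y$, and integrate over $(t-h,t)$. Since $\|\Theta\|_\bV\le C(\mu+\mu_-)$ by Lemma~\ref{lem:E}(a), we get
\[
\langle U,\sE_\eta\Theta\rangle_\eta-\langle U_-,\sE_{\eta_-}\Theta\rangle_{\eta_-}\le CK .
\]
The pairs $\sE_\eta\Theta$ and $\sE_{\eta_-}\Theta$ differ from $U-U_-$ by $(\sE_{\eta_-}-\sE_\eta)\Xi_-$ and $(\sE_{\eta_-}-\sE_\eta)\Xi$, respectively. By Lemma~\ref{lem:E}(c), both differences have norm at most $CK$ in $\bH$. As $U$ and $U_-$ are bounded in $\bH$, we may replace both pairs by $U-U_-$. This gives
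\[
|U-U_-|_\eta^2+\int_\sO(J-J_-)\,u_-\cdot(u-u_-)\le CK .
\]
By \eqref{GJ}, the integral has absolute value at most $\|J-J_-\|_{L^3}\|u_-\|_{L^2}\|u-u_-\|_{L^6}\le CK$. Thus $\|U-U_-\|_\bH^2\le CK$. The Cauchy--Schwarz inequality and Young's convolution inequality give
\[
\int_h^T\|U-U_-\|_\bH^2\le C\|\mu\|_{L^2(0,T)}\|I\|_{L^2(h,T)}\le C\|\mathbf 1_{(0,h)}\|_{L^{4/3}}\|g\|_{L^{4/3}(0,T)}\le Ch^{3/4}.
\]
So every $Y$-solution satisfies \eqref{time}. This proves Theorem~\ref{thm:time}.\qed

\section{Existence result}\label{sec:exist}

\subsection{Approximate solutions}

Let $\varphi_1,\varphi_2,\dots$ be the Dirichlet eigenfunctions of the Stokes operator in $\sO$. They form an orthogonal basis of the solenoidal fields in $H^1_0(\sO)$, and they are also orthogonal in $L^2(\sO)$. Let $P_n$ be the Fourier projection onto the space $Z_n$ of $\R^3$-valued trigonometric polynomials with frequencies $|k|\le n$. Put
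\[
\bX_n=\operatorname{span}\{\varphi_1,\dots,\varphi_n\}\times\Big\{\zeta\in Z_n:\int_\Gamma\zeta_3=0\Big\},
\]
and let $\Pi_n$ be the $\bH$-orthogonal projection onto $\bX_n$. On $\bX$, with the norm of $\bV^2$, the operators $\Pi_n$ are uniformly bounded and converge strongly to the identity.

Take $n$ so large that $\|P_n\eta_0-\eta_0\|_{2+s/2}\le r/3$. We seek $(\eta,\Xi)$ in the finite-dimensional phase space $(\sU\cap Z_n)\times\bX_n$. With $U=(u,v)=\sE_\eta\Xi$, we require that $\partial_t\eta=v$ and that \eqref{eq} hold for every constant $\Theta\in\bX_n$.

The first equation makes sense because $v\in Z_n$, by \eqref{RE}. In the second, expand the time derivative and replace $\partial_t\eta$ by $v$. By Lemma~\ref{lem:E}(a), the result has the form
\[
\langle\sE_\eta\partial_t\Xi,\sE_\eta\Theta\rangle_\eta=f(\eta,\Xi;\Theta)\qquad\text{for all }\Theta\in\bX_n,
\]
where $f$ is smooth in $(\eta,\Xi)$ and linear in $\Theta$. The bilinear form on the left is smooth in $\eta$ and positive definite. We have thus obtained an autonomous ordinary differential equation with a smooth right side.

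As initial values, take $\eta(0)=P_n\eta_0$, and let $U(0)$ be the $\langle\cdot,\cdot\rangle_{\eta(0)}$-orthogonal projection of $U_0$ onto $\sE_{\eta(0)}\bX_n$. Denote the local solution by $(\eta_n,U_n)$. It is an $\bX_n$-solution:
\begin{itemize}
\item (i) holds because $\Delta\eta_n$ lies in $Z_n$ and has mean zero;
\item (ii) extends from constant to time-dependent $\Theta$ by the product rule;
\item (iii) holds by the choice of the initial values.
\end{itemize}

\subsection{Uniform estimates}

By \eqref{energy} and \eqref{trap}, the solution stays in a compact subset of the phase space up to time $T_0$. It therefore exists on $[0,T_0]$. There it satisfies \eqref{space}, \eqref{time}, \eqref{energy} and \eqref{holder}, uniformly in $n$.

We use the following compactness theorem \cite[Theorem~5]{S87}. Suppose that the Banach space $B_0$ embeds compactly in the Banach space $B$. Then a bounded subset of $L^2(0,T;B_0)$ is relatively compact in $L^2(0,T;B)$, provided that $\|f-f(\cdot-h)\|_{L^2(h,T;B)}\to0$ uniformly on it as $h\to0$.

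Apply this with $B_0=\bV$ and $B=\bH$, and apply the Arzel\`a--Ascoli theorem to $\eta_n$. Along a subsequence,
\begin{equation}\label{conv}
\begin{gathered}
\eta_n\to\eta\quad\text{in }C([0,T_0];H^{2+s/2}(\Gamma)),\\
U_n\to U\quad\text{in }L^2(0,T_0;\bH),\qquad U_n\rightharpoonup U\quad\text{in }L^2(0,T_0;\bV).
\end{gathered}
\end{equation}
The limit inherits \eqref{space}, \eqref{time}, \eqref{energy} and \eqref{trap}. In particular $\eta(t)\in\sU$ for all $t$, so $A_{\eta(t)}$ is a configuration map. We also have $\eta(0)=\eta_0$ and $\partial_t\eta=v$. The coefficients $F_n^{-1}$, $J_n$ and $G_n$ converge uniformly on $[0,T_0]\times\overline\sO$. Hence \eqref{adm} passes to the limit, and $U$ is admissible for almost every $t$.

Finally, $u_n$ is bounded in $L^\infty_tL^2_x$, so it converges in $L^6_tL^2_x$. The inequality $\|f\|_{L^3}^2\le C\|f\|_{L^2}\|f\|_{H^1}$ and \eqref{L} then give
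\begin{equation}\label{conv2}
u_n\to u\quad\text{in }L^3(0,T_0;L^3(\sO)),\qquad u_n-w_n\rightharpoonup u-w\quad\text{in }L^2(0,T_0;L^6(\sO)).
\end{equation}

\subsection{Construction of test functions}

Let $Q\in L^\infty(0,T_0;\bV^2)\cap H^1(0,T_0;\bH)$ be admissible for $\eta$, with $Q(T_0)=0$. Since $Q$ is continuous in $\bH$, it is bounded in $\bV^2$ at every time. Define
\[
\Theta=\sR_\eta Q,\qquad Q_n=(q_n,\psi_n)=\sE_{\eta_n}\Pi_n\Theta .
\]
By Lemma~\ref{lem:E}(a),(c), for $t'<t$,
\[
\|\Theta(t)-\Theta(t')\|_\bH\le C_Q\int_{t'}^t\big(\|\partial_tQ\|_\bH+\|v\|_{1+s}\big).
\]
Hence $\Theta\in H^1(0,T_0;\bH)$, and $\Pi_n\Theta\in H^1(0,T_0;\bX_n)$ is allowed in \eqref{eq}. By Lemma~\ref{lem:E}(b) and weak continuity in $\bV^2$, we have $\Theta(t)\in\bX$ for every $t$. The same difference estimate, applied to $\sE_{\eta_n}$, shows that $Q_n$ is bounded in $H^1(0,T_0;\bH)$.

By Lemma~\ref{lem:E}(a) and \eqref{conv}, $Q_n(t)\to Q(t)$ in $\bV^2$ for every $t$, with a uniform bound. Therefore $Q_n(T_0)=0$ and
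\begin{equation}\label{conv3}
\begin{gathered}
Q_n\to Q\quad\text{in }L^6(0,T_0;\bV^2),\qquad Q_n(0)\to Q(0)\quad\text{in }\bH,\\
\partial_tQ_n\rightharpoonup\partial_tQ\quad\text{in }L^2(0,T_0;\bH).
\end{gathered}
\end{equation}

\subsection{Passing to the limit}

Integrate \eqref{eq} for $(\eta_n,U_n)$ with the test function $Q_n$. By the choice of $U_n(0)$,
\[
-\int_0^{T_0}\langle U_n,\partial_tQ_n\rangle_{\eta_n}=\langle U_0,Q_n(0)\rangle_{\eta_n(0)}+\int_0^{T_0}\big(\sF_n(q_n)-\sP_n(\psi_n)\big),
\]
where $\sF_n$ and $\sP_n$ are formed with $(\eta_n,U_n)$. By \eqref{conv}--\eqref{conv3}, each term has uniformly convergent coefficients and at most one factor that converges only weakly.

On the left side, the weak factor $\partial_tQ_n$ is paired with the strongly convergent $U_n$. In the viscous and plate terms, the test function converges strongly in $L^2(0,T_0;\bV^2)$, which suffices because $1+s\le2$. In the convective term, the factors $u_n$, $\nabla q_n$ and $u_n-w_n$ converge in $L^3_tL^3_x$, in $L^6_tL^2_x$, and weakly in $L^2_tL^6_x$, respectively. Since $\frac13+\frac16+\frac12=1$, this term converges as well.

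The limit is \eqref{weakfixed} with $T=T_0$. Hence $(u\circ A_\eta^{-1},\eta)$ is a weak solution in the sense of Definition~\ref{def:weak}, and it satisfies \eqref{space} and \eqref{time}. This proves Theorem~\ref{thm:exist}.\qed

\end{document}
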